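# On the area law for quivers with potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Douglas' conjecture, now a theorem, the entropy of a Kronecker quiver is linear in the dimension vector. A black hole requires a quadratic entropy. We prove the quadratic law, with its logarithmic correction, for the equivariant Donaldson–Thomas invariants of a fixed quiver with potential whose arrows have large multiplicity. For symmetric quivers of any multiplicity, we find the exact threshold for quadratic growth and a variational formula for the entropy.

## 1. Introduction and statement of the theorems

Let $Q$ be a finite quiver with vertex set $I$, and let each arrow $a\colon a_-\to a_+$ carry a rational weight $\rho_a\in(0,1)$. We work over $\mathbb C$. For a dimension vector $d$, put $N=|d|=\sum_i d_i$. A stability $\theta$ is *generic* for $d$ if $\theta(d)=0$ and $\theta(e)\ne0$ for $0<e<d$. The moduli space $\mathcal M$ of stable representations of dimension $d$ is then smooth [Ki].

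A one-dimensional torus $\mathbb T$ acts on $\mathcal M$ by scaling each arrow $a$ with weight $\rho_a$. Its fixed locus is projective. On a fixed component $X$, let $x_k$ be the Chern roots of $T\mathcal M$ and let $\lambda_k$ be their weights. Define

$$\Omega^\theta(d)=\sum_X\int_X\frac{\prod_k(1-\lambda_k-x_k)}{\prod_{\lambda_k\ne0}(\lambda_k+x_k)}.\tag{1.1}$$

For any potential $W$ whose cycles have total weight one, this is the virtual count of stable representations of $(Q,W)$, defined by localization [GP]. It is the equivariant Donaldson–Thomas invariant of [On], and the Witten index with R-charges $2\rho_a$ of [HKY]. For acyclic $Q$, it equals $(-1)^{\dim\mathcal M}\chi(\mathcal M)$. If the critical locus of $\operatorname{Tr}W$ is proper, it equals Behrend's weighted Euler characteristic [Be]. Otherwise the two may differ, and our results concern (1.1).

Adjoin to $Q$ a vertex with one arrow of weight $\frac12$ to each $i\in I$. The representations of dimension $(1,d)$ generated at the new vertex form the noncommutative Hilbert scheme. Let $H(d)$ be its invariant (1.1). This is the equivariant form of the noncommutative Donaldson–Thomas invariant [Sz], and it is defined for every $d$.

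Douglas' conjecture [We, Conjecture 6.1], proved by Okada [Ok], says that $\log|\Omega^\theta(d)|$ grows linearly in $N$ for Kronecker quivers. It was motivated by black hole entropy. That entropy is a horizon area, however, and is quadratic in the charges. Córdova and Shao [CS, §2.2] note this gap and record the expectation that $\log\Omega$ has order $N^2$ for the quivers that describe black holes. We call this growth the *area law*, and we prove it in two settings.

Let $Q$ be connected, with at least one arrow. Let $Q(m)$ be obtained by repeating each arrow $m$ times, and let $\Omega_m^\theta$ be its invariant. Call real weights $\rho'$ *equivalent* to $\rho$ if $\rho'_a=\rho_a+x_{a_+}-x_{a_-}$ for some $x\in\mathbb R^I$. For $\delta\in\mathbb R^I_{>0}$, the function

$$\sum_a\delta_{a_-}\delta_{a_+}\log\frac{1-\rho'_a}{\rho'_a}$$

is strictly convex on the set of equivalent weights with all $\rho'_a\in(0,\frac12)$. Let $\mathcal C$ be the set of $\delta$ for which it attains a minimum there. Let $\Psi(\delta)>0$ be the minimum and $\rho(\delta)$ the minimizer. By the implicit function theorem, $\mathcal C$ is an open cone and $\rho(\delta)$ is analytic. At $\rho=\rho(\delta)$, put

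$$h_{ij}=\frac12\Big(\sum_{a:i\to j}+\sum_{a:j\to i}\Big)\big(\rho_a^{-2}-(1-\rho_a)^{-2}\big),\qquad g_i=\sum_jh_{ij}\delta_j .$$

**Theorem 1.1.** *Let $\mathcal K\subset\mathcal C\cap\{|\delta|=1\}$ be compact. For every sufficiently large $m$, there is a positive real-analytic function $F_m$ near $\mathcal K$ with the following properties. The limits are taken as $N\to\infty$ with $d/N\in\mathcal K$, uniformly in the generic stabilities.*

1. *The invariant $\Omega^\theta_m(d)$ is eventually positive, and*
$$\log\Omega_m^\theta(d)=N^2F_m(d/N)+\Big(1-\frac{|I|}{12}\Big)\log N+O(1).$$
2. *We have $\Omega_m^\theta(d)/\Omega_m^{\theta'}(d)\to1$.*
3. *Uniformly on $\mathcal K$,*
$$F_m(\delta)=m\Psi(\delta)-\sum_i\delta_i^2\Big(\frac12\log\frac{2mg_i}{\delta_i}+\frac34\Big)+O(m^{-1/2}).$$

For example, let $Q$ be the oriented triangle with $\rho_a=\frac13$. Then $Q(m)$, with a cubic potential, is the black hole quiver of Denef and Moore [DM]. The cone $\mathcal C$ contains $(1,1,1)$, and

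$$F_m(\tfrac13,\tfrac13,\tfrac13)=\tfrac13\big(m\log2-\tfrac12\log\tfrac{27m}2-\tfrac34\big)+O(m^{-1/2}).$$

The second theorem needs no large multiplicity. Let $Q$ be any quiver with all $\rho_a\le\frac12$. Write $[P]$ for the indicator of a statement $P$, and put

$$V_{ij}(t)=\frac12\sum_{a:i\to j}\log\frac{(1-\rho_a)^2+t^2}{\rho_a^2+t^2}-\frac{[i=j]}2\log\Big(1+\frac1{t^2}\Big),$$

$$S(\delta)=\sup_\mu\mathcal E(\mu),\qquad \mathcal E(\mu)=\sum_{i,j}\iint V_{ij}(t-t')\mu_i(t)\mu_j(t')\,dt\,dt'.$$

The supremum runs over bounded, compactly supported densities $\mu_i\ge0$ of mass $\delta_i$. Call $\delta\ge0$ with $|\delta|=1$ *bound* if, for some $c>0$,

$$S(\delta)\ge S(\delta')+S(\delta-\delta')+c\,|\delta'|\,|\delta-\delta'|\qquad(0\le\delta'\le\delta).$$

Let $\beta$ be the spectral radius of the matrix

$$B_{ij}=\frac12\Big(\sum_{a:i\to j}+\sum_{a:j\to i}\Big)(1-2\rho_a).$$

Call $Q$ *symmetric* if the arrows $i\to j$ and $j\to i$ have the same multiset of weights for all $i,j$.

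**Theorem 1.2.** *Assume that all $\rho_a\le\frac12$.*

1. *Both $|\Omega^\theta(d)|$ and $|H(d)|$ are at most $\exp(S(d)+O(N\log N))$. The function $S$ is continuous, and it vanishes identically if and only if $\beta\le1$.*
2. *Let $Q$ be symmetric and $\delta$ bound. If $N\to\infty$ and $d/N\to\delta$, with $d$ supported on the support of $\delta$, then*
$$N^{-2}\log|H(d)|\to S(\delta)>0.$$
*The same holds for $\Omega^\theta(d)$ with $\theta$ generic.*
3. *If $\beta>1$, there is a bound direction. If $B$ is irreducible and all $B_{ii}>1$, then every direction with positive entries is bound.*

Thus a symmetric quiver obeys the area law in some direction if and only if $\beta>1$. For $n$ loops and a potential of degree $k$, the condition is $n(k-2)>k$. The three-loop cubic quiver of $\mathbb C^3$ lies exactly on the threshold.

Denef and Moore [DM] obtained black hole entropy from the triangle by keeping all ranks equal to one and letting the numbers of arrows grow. Our term $m\Psi$ recovers their entropy function. Further abelian quivers are treated in [MPS, BMP], and non-abelian examples are computed in [MPS, LWY]. For growing ranks, the closest work we know is that of Shi and Turiaci [ST], who match the index of a particular D-brane quiver with the Bekenstein–Hawking entropy. Indices of other matrix quantum mechanics are compared with black holes in [Ch, DMZ].

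### 1.1. The integral model and the contour argument

We write a refinement of (1.1) as a finite sum of partition functions of a gas on a circle. The gas picture goes back to [NS]. The particles of our gas bind into strings, as in [HO, BC]. The area law appears when the gas collapses to a single cluster.

For a symmetric quiver, the Boltzmann weight is positive. In general it oscillates, and its modulus can be too large by a factor $e^{cN^2}$. We remove the oscillation by a complex change of variables. This adapts the transport method of [Sh, BFG]; see [GKL] for one-matrix models with complex potentials.

We write $\mathbf i=\sqrt{-1}$, $d!=\prod_id_i!$, $\alpha_i$ for the unit dimension vectors, and $\langle\ ,\ \rangle$ for the Euler form. The positive constants $c$ and $C$ may change from line to line.

## 2. An integral model for the refined invariants

### 2.1. Harder–Narasimhan strata

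Let $p$ be an even common denominator of the weights. Let $Y$ be the character of $\mathbb T$ for which the coordinates of the arrow $a$ have character $q_a=Y^{p\rho_a}$. For $\mathcal M$ the stable moduli space or the noncommutative Hilbert scheme, put

$$\mathcal X(u,Y)=\sum_j(-u)^j\chi_{\mathbb T}(\mathcal M,\Lambda^jT^*\mathcal M),\qquad J(\hbar)=(-1)^{\dim\mathcal M}\mathcal X(e^\hbar,e^{-\hbar/p}).$$

Take variables $z_1,\dots,z_N$. Each has a *species* $i_s\in I$, and $d_i$ of them have species $i$. Let $\oint$ denote the average over unit circles. For $|u|<1$ and $|q_a|<1$, put

$$A_d=\frac1{d!}\oint\frac{\prod_{i_s=i_{s'},\,s\ne s'}(1-z_s/z_{s'})}{\prod_{i_s=i_{s'}}(1-uz_s/z_{s'})}\ \prod_a\prod_{i_s=a_-,\ i_{s'}=a_+}\frac{1-uq_az_s/z_{s'}}{1-q_az_s/z_{s'}}.$$

**Lemma 2.1.** *We have*
$$\mathcal X=\sum_{d^1+\dots+d^r=d}c(d^1,\dots,d^r)\,A_{d^1}\cdots A_{d^r},$$
*where all $d^l\ne0$. Each coefficient is a sum of at most two monomials $\pm u^j$ with $|j|\le CN^2$. The coefficient $c(d)$ is $1-u$ for the stable moduli space and $1-u^N$ for the Hilbert scheme.*

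*Proof.* Let $\mathfrak X_d$ be the stack of representations and $\mathbb L$ its cotangent complex. Weyl's integration formula gives $A_d=\chi_{\mathbb T}(\mathfrak X_d,\Lambda_{-u}\mathbb L)$. Define $A_d^{\rm ss}$ in the same way on the semistable locus.

Non-abelian localization [TW, HL] expresses $\chi(\mathfrak X_d,\mathcal F)$, for a perfect complex $\mathcal F$, as the sum over Harder–Narasimhan types $(d^1,\dots,d^r)$ of

$$\chi\Big(\prod_l\mathfrak X^{\rm ss}_{d^l},\ \mathcal F\otimes(-1)^{\operatorname{rk}\mathcal N}\det\mathcal N\otimes\operatorname{Sym}(\mathcal N\oplus\mathcal P^\vee)\Big).$$

Here $\mathcal N$ and $\mathcal P$ are the parts of the tangent complex of negative and positive weight for the destabilizing cocharacter. The part $\mathcal N$ is the normal bundle of the stratum, of rank $-\sum_{l<l'}\langle d^l,d^{l'}\rangle$. Since all $\rho_a>0$, the $\mathbb T$-weight spaces are finite-dimensional and the formula holds equivariantly.

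Let us take $\mathcal F=\Lambda_{-u}\mathbb L$. The product $(-1)^{\operatorname{rk}\mathcal N}\det\mathcal N\cdot\Lambda_{-u}\mathcal N^\vee$ is $u^{\operatorname{rk}\mathcal N}$ plus terms of negative weight. The factors $\Lambda_{-u}\mathcal P^\vee$ and $\operatorname{Sym}(\mathcal N\oplus\mathcal P^\vee)$ are $1$ plus terms of negative weight. Only weight zero contributes, so

$$A_d=\sum u^{\operatorname{rk}\mathcal N}\prod_lA^{\rm ss}_{d^l}.$$

Reineke's inversion of this recursion [Re] writes $A_d^{\rm ss}$ as a sum over compositions of $d$, with coefficients $0$ or $\pm u^{-\sum_{l<l'}\langle d^l,d^{l'}\rangle}$. For generic $\theta$, the semistable stack is a $\mathbb G_m$-gerbe over $\mathcal M$. Hence $\mathcal X=(1-u)A_d^{\rm ss}$.

Let us treat the Hilbert scheme. The integrand of $A_{(1,d)}$ is a power series in the new variable, so $A_{(1,d)}=A_d/(1-u)$. Stratifying by the subrepresentation generated at the new vertex gives

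$$A_d=\sum_{d'+d''=d}u^{|d''|-\langle d',d''\rangle}\mathcal X_{d'}A_{d''},\qquad\mathcal X_0=1.$$

Solving for $\mathcal X_d$ recursively proves the assertion. ∎

### 2.2. Strings

We need the value at $u=e^\hbar>1$, where the integral $A_d$ must be continued analytically. The next lemma is a form of the string expansion of [HO, BC].

**Lemma 2.2.** *Let $\Phi$ be a symmetric Laurent polynomial in $n$ variables. The function*
$$\frac1{n!}\oint\Phi(z)\det\Big[\frac1{1-uz_s/z_{s'}}\Big]\qquad(|u|<1)$$
*is rational in $u$. For real $u>1$, this rational function equals*
$$\sum_r\frac{(-1)^{n-r}}{r!}\sum_{\ell_1+\dots+\ell_r=n}\oint\Phi(z^{[\ell]})\det\Big[\frac1{1-u^{(\ell_s+\ell_{s'})/2}z_s/z_{s'}}\Big]_{s,s'\le r}.$$
*Here all $\ell_s\ge1$, and $z^{[\ell]}$ lists the numbers $u^jz_s$ for $j=-\frac{\ell_s-1}2,\dots,\frac{\ell_s-1}2$.*

*Proof.* By linearity, we may take $\Phi=\prod_sf(z_s)$. Let $Uz^j=u^jz^j$, and let $\pi_+$ and $\pi_-$ project to the powers $j\ge0$ and $j<0$. The operator $U\pi_+$ has kernel $1/(1-uz/z')$. By Fredholm's expansion, the generating series of our integrals in a variable $x$ is

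$$\exp\sum_{k\ge1}\frac{(-1)^{k-1}x^k}k\operatorname{tr}(fU\pi_+)^k.$$

Each trace is a sum over closed walks of length $k$ in $\mathbb Z_{\ge0}$. The walks fall into finitely many translation classes, and each class contributes a geometric series in $u^k$. As a rational function, this series is minus the complementary series, which converges for $u>1$. The complementary walks are those that visit a negative integer.

Let us apply inclusion–exclusion to the set of negative times. The exponent becomes $\sum_r\frac{(-1)^{r-1}}r\operatorname{tr}\mathcal B^r$, where $\mathcal B=\sum_{\ell\ge1}(-xfU)^\ell\pi_-$. The kernel of $\mathcal B$ is

$$\sum_{\ell\ge1}(-1)^{\ell-1}x^\ell\,\frac{f(z)f(uz)\cdots f(u^{\ell-1}z)}{1-u^\ell z/z'}.$$

Apply Fredholm's expansion again, and move the $s$-th circle to radius $u^{-(\ell_s-1)/2}$. No pole is crossed, since $\ell_s-\tau(\ell_s-\ell_{s'})/2>0$ for $0\le\tau\le1$. ∎

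**Definition 2.3.** Put $L=2\pi/\hbar$ and $\operatorname{sh}x=\frac2\hbar\sinh\frac{\hbar x}2$. For $y\ge0$, put

$$\phi^y_{ij}(t)=\prod_{a:i\to j}\frac{\operatorname{sh}(1-\rho_a+y-\mathbf it)}{\operatorname{sh}(\rho_a+y+\mathbf it)},\qquad \gamma^y(t)=\frac{\operatorname{sh}(y+\mathbf it)}{\operatorname{sh}(1+y+\mathbf it)}.$$

1. A *string* $s$ has a species $i_s$ and a length $\ell_s\ge1$. A *block* $\mathbf b$ is a nonempty finite multiset of strings. Its dimension is $\sum_s\ell_s\alpha_{i_s}$.
2. Let $K^y_{ss'}=\phi^y_{i_si_{s'}}\gamma^y$ if $s\ne s'$ and $i_s=i_{s'}$. Let $K^y_{ss'}=\phi^y_{i_si_{s'}}$ otherwise. Integrating each $t_s$ over $\mathbb R/L\mathbb Z$, define
$$Z(\mathbf b)=\frac1{|\operatorname{Aut}\mathbf b|}\int\prod_s\frac{dt_s}{2\pi\operatorname{sh}\ell_s}\ \prod_{s,s'}\ \prod_{k=1}^{\min(\ell_s,\ell_{s'})}K_{ss'}^{(\ell_s+\ell_{s'})/2-k}(t_s-t_{s'}).$$
3. A *term* $\mathbf t$ is an ordered list of blocks of total dimension $d$. Put $Z(\mathbf t)=\prod_{\mathbf b\in\mathbf t}Z(\mathbf b)$. The *main term* is the single block of $N$ strings of length one.

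From now on, $N$ is large and $N^{-20}\le\hbar\le N^{-10}$. All estimates are uniform in this range.

**Proposition 2.4.** *The following statements hold.*

1. *We have $J(\hbar)=\sum_{\mathbf t}c_{\mathbf t}Z(\mathbf t)$ with $|c_{\mathbf t}|\le3$. The coefficient of the main term is $(1+o(1))\hbar$ for the stable moduli space and $\pm(1+o(1))N\hbar$ for the Hilbert scheme.*
2. *The number $Z(\mathbf b)$ is unchanged if $\rho$ is replaced by equivalent real weights in $(0,1)$.*
3. *Represent each difference $t_s-t_{s'}$ with real part in $[-L/2,L/2]$, and let its imaginary part be bounded. Replacing $\operatorname{sh}x$ by $x$ multiplies each ratio in Definition 2.3 by $1+O(N\hbar)$, and the whole integrand by $1+o(1)$.*
4. *For $n\ge1$, at most $C^n$ terms have a block with at least $N-n$ strings of length one.*

*Proof of Claim 1.* By Cauchy's determinant, the part of species $i$ in the first fraction of $A_d$ is $u^{-\binom{d_i}2}\det[1/(1-uz_s/z_{s'})]$. Apply Lemma 2.2 in each species to each Taylor coefficient in the $q_a$. Lemma 2.1 then holds for $u>1$ as an identity of series in $Y$.

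Let us compute the factor of an arrow between strings of lengths $\ell$ and $\ell'$. Put $z=z_s/z_{s'}$. The $\ell\ell'$ fractions telescope to

$$\prod_{k=1}^{\min(\ell,\ell')}\frac{1-u^{1+y_k}q_az}{1-u^{-y_k}q_az},\qquad y_k=\frac{\ell+\ell'}2-k\ge0 .$$

This has no pole for $|z|=1$ and $|q_a|<1$. Each integral is therefore holomorphic on the unit polydisc in the $q_a$, and we may put $u=e^\hbar$ and $Y=e^{-\hbar/p}$.

Substitute $z_s=e^{-\mathbf i\hbar t_s}$ and $1-e^{-\hbar x}=\hbar e^{-\hbar x/2}\operatorname{sh}x$. The arrows give the factors $\phi$. For $r$ strings of one species and total length $d_i$, Cauchy's formula evaluates the determinant of Lemma 2.2 as

$$(-\hbar)^{-r}u^{-d_i/2}\prod_s\frac1{\operatorname{sh}\ell_s}\prod_{s\ne s'}\frac{\operatorname{sh}(|\ell_s-\ell_{s'}|/2+\mathbf i(t_s-t_{s'}))}{\operatorname{sh}((\ell_s+\ell_{s'})/2+\mathbf i(t_s-t_{s'}))}.$$

Each fraction here is the telescoping product of the $\gamma^{y_k}$. Hence

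$$A_d=u^{-\langle d,d\rangle/2}\sum_{\dim\mathbf b=d}\pm Z(\mathbf b),$$

and the block with all lengths one has sign $(-1)^{\langle d,d\rangle}$. Now use Lemma 2.1, the estimate $u^{O(N^2)}=1+o(1)$, and $\dim\mathcal M=1-\langle d,d\rangle$ in the stable case.

*Proof of Claim 2.* Rotate all variables of one species. This shows that the Taylor series in the $q_a$ contains only monomials invariant under $q_a\mapsto q_ae^{x_{a_+}-x_{a_-}}$.

*Proof of Claim 3.* The ratio $\operatorname{sh}x/x$ is an even holomorphic function of $\hbar x$, without zeros for $|\operatorname{Im}\hbar x|<2\pi$. In each fraction, its two arguments differ by $O(N\hbar)$, up to sign. There are $O(N^2)$ fractions.

*Proof of Claim 4.* Such a term is determined by the position of that block and by the remaining strings, whose total length is at most $n$. ∎

**Example 2.5.** Take three loops of weight $\frac13$ and $d=2$. As $\hbar\to0$, the connected part of the block with two strings contributes $\frac{35}{16}$. The string of length two contributes $\frac{125}{16}$. The expansion gives $H(2)=\frac{8^2}2-2(\frac{35}{16}+\frac{125}{16})=12$. This agrees with the series $M(-x)^{-8}$ for $\mathbb C^3$ [MNOP], where $M$ is MacMahon's function.

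## 3. Passage to the numerical invariant

**Lemma 3.1.** *The function $J$ is regular at $0$, and $J(0)$ is the invariant (1.1). Moreover,*
$$|J(0)-J(N^{-20})|\le CN^{-2}\sup_{N^{-20}\le\hbar\le N^{-10}}|J(\hbar)|.$$

*Proof.* Put $n=\dim\mathcal M=O(N^2)$. The fixed point formula gives

$$J=(-1)^n\sum_X\int_X\prod_k\frac{1-Y^{p(\lambda_k-1)}e^{-x_k}}{1-Y^{p\lambda_k}e^{-x_k}}\prod_{\lambda_k=0}x_k .$$

Replacing $x_k$ by $\hbar x_k$ in the fractions does not change the integral, since there are $\dim X$ factors in the last product. Each fraction then tends to $(\lambda_k+x_k-1)/(\lambda_k+x_k)$. This proves the first assertion.

Let us bound the degree of $J$ as a rational function of $Y$. A fixed stable representation is graded, with the arrow $a$ homogeneous of degree $\rho_a$. It is indecomposable, so its degrees lie in an interval of length at most $N$. Thus $|\lambda_k|\le2N$. The poles of $J$ in $\mathbb C^*$ are therefore roots of unity $Y\ne1$ of order at most $2pN$, and each has multiplicity at most $n$. Also $J=O(Y^{-pn})$ at $0$, and $J$ is bounded at infinity. Hence

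$$P(Y)=J\cdot Y^{pn}\prod_{j=1}^{2pN}\Big(\frac{1-Y^j}{j(1-Y)}\Big)^n$$

is a real polynomial of degree $O(N^4)$. For $0\le\hbar\le N^{-10}$, we have $P=(1+O(N^4\hbar))J$.

On an interval of length $l$, Markov's inequality gives $\|P'\|\le2(\deg P)^2\|P\|/l$. Use the interval $0\le\hbar\le N^{-10}$. On its part $0\le\hbar\le N^{-20}$, the oscillation of $P$ is $O(N^{-2})\|P\|$. In particular, $\|P\|$ is at most twice the supremum over the remaining part. The assertion follows. ∎

## 4. The Gaussian model and the complex saddle

In this section and the next, we apply Section 2 to $Q(m)$, with $\delta=d/N\in\mathcal K$. By Claim 2 of Proposition 2.4, we may use the weights $\rho=\rho(\delta)$ in the integrals. The constants $c$ and $C$ depend only on $Q$ and $\mathcal K$, except in factors $N^{Cn}$ and $e^{O(N\log N)}$. We choose a small $\eta$, then a large $R$, then a large $m$, and finally let $N\to\infty$.

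Put $\varepsilon=m^{-1/2}$. Summing over arrows of $Q$, define

$$v_{ij}(t)=\frac12\sum_{a:i\to j}\log\frac{1-\rho_a-\mathbf it}{\rho_a+\mathbf it}+\frac12\sum_{a:j\to i}\log\frac{1-\rho_a+\mathbf it}{\rho_a-\mathbf it},$$

$$w_{ij}(\xi)=\frac{v_{ij}(\varepsilon\xi)-v_{ij}(0)-v'_{ij}(0)\varepsilon\xi}{\varepsilon^2}-\frac{[i=j]}2\log(1+\varepsilon^2\xi^2).$$

The function $w_{ij}$ is holomorphic in $\varepsilon$ near $0$, where it equals $-\frac12h_{ij}\xi^2$. The matrix $v'_{ij}(0)$ is imaginary and antisymmetric. The minimizing property of $\rho(\delta)$ says exactly that

$$\sum_jv'_{ij}(0)\,d_j=0\qquad(i\in I).\tag{4.1}$$

In sums over particles, we omit the species indices.

Let $e\le d$ satisfy $|d-e|\le\eta N$. For real variables $\xi_s$, with $e_i$ of species $i$, let $\Delta(\xi)$ be the product of the Vandermonde determinants of the species. Put

$$\mathcal G(\xi)=\Delta(\xi)^2\exp\Big(-\frac12\sum_{s,s'}h\,(\xi_s-\xi_{s'})^2-\Big(\sum_s\xi_s\Big)^2\Big),\qquad \mathcal Z(e)=\frac1{e!}\int\mathcal G\prod_s\frac{d\xi_s}{2\pi}.$$

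Let $\mathbb E_e$ denote expectation for the density proportional to $\mathcal G$, and let $\mathbf 1_R$ be the indicator that all $|\xi_s|\le R$.

Let $\hat\mu$ be the counting measure of the particles on $I\times\mathbb R$. Let $\mu^e$ be the measure whose $i$-th part is the centred semicircle law of mass $e_i$ and radius $\sqrt{2e_i/(he)_i}$. Put $\nu=\hat\mu-\mu^e$. A kernel $G=(G_{ij})$ defines a bilinear form $G(\cdot,\cdot)$ on such measures.

**Lemma 4.1.** *For small $\eta$ and large $R$, we have the following.*

1. *We have*
$$\log\mathcal Z(e)=-\sum_ie_i^2\Big(\frac12\log\frac{2(he)_i}{e_i}+\frac34\Big)-\frac{|I|}{12}\log N+O(1).$$
2. *We have $\mathbb E_e\mathbf 1_R\to1$. Also, $\mathbb E_e\exp(x\sum_s\xi_s^2)\le e^{CxN}$ for $0\le x\le cN$.*
3. *If $G$ is holomorphic for $|\xi|,|\xi'|<2R$, and its supremum $\|G\|$ is small in terms of $R$, then*
$$\mathbb E_e\big[\mathbf 1_R\,(e^{2|G(\nu,\nu)|}-1)\big]=O_R(\|G\|).$$

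*Proof of Claim 1.* Let $\bar\xi_i$ be the mean of species $i$. The quadratic form in $\mathcal G$ is

$$\sum_i(he)_i\sum_{i_s=i}(\xi_s-\bar\xi_i)^2+\frac12\sum_{i,j}h_{ij}e_ie_j(\bar\xi_i-\bar\xi_j)^2+\Big(\sum_ie_i\bar\xi_i\Big)^2 .$$

Since $Q$ is connected, the last two terms together are comparable to $N^2|\bar\xi|^2$. The model is thus a product of Gaussian unitary ensembles, with their means replaced by a Gaussian vector of the same size $1/N$. Mehta's integral gives

$$\mathcal Z(e)\asymp\prod_i(2\pi)^{-e_i/2}\big(2(he)_i\big)^{-e_i^2/2}\prod_{j<e_i}j!.$$

Now use $\log\prod_{j<n}j!=\frac{n^2}2\log n-\frac34n^2+\frac n2\log2\pi-\frac1{12}\log n+O(1)$.

*Proof of Claim 2.* The first assertion is the convergence of the extreme eigenvalues of the Gaussian unitary ensemble. For the second, the quadratic form is at least $cN\sum_s\xi_s^2$. Multiplying it by $1-y$ multiplies $\mathcal Z(e)$ by $(1-y)^{-\sum e_i^2/2}$.

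*Proof of Claim 3.* Let $f$ be a $1$-Lipschitz function on one species, constant on each side of $[-R,R]$. On the Weyl chamber, $-\log\mathcal G$ has Hessian at least $cN$, and $\nu(f)$ is $\sqrt N$-Lipschitz. Concentration for uniformly log-concave measures [Le] gives $\mathbb P(|\nu(f)-\mathbb E\nu(f)|>x)\le2e^{-cx^2}$.

The mean spectral distribution of the Gaussian unitary ensemble is within Kolmogorov distance $O(1/N)$ of the semicircle law [GT]. Changing the means by $O(1/N)$ changes $\nu(f)$ by $O(1)$. Hence $\mathbb E\nu(f)=O(R)$, and $\mathbb E e^{c_R\nu(f)^2}\le2$ for some $c_R>0$.

Expand $G$ in its Taylor series. Constants do not contribute, since $\nu$ has mass zero on each species. Extend each monomial by constants outside $[-R,R]$ and normalize it to be $1$-Lipschitz. Cauchy's estimates give

$$2|G(\nu,\nu)|\le\sum_fa_f\,c_R\,\nu(f)^2,\qquad a_f\ge0,\qquad \sum_fa_f=O_R(\|G\|),$$

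on the event $\mathbf 1_R=1$. By convexity, the exponential of the right side has expectation at most $1+\sum_fa_f$. ∎

For holomorphic maps $T_i$ close to the identity, define

$$G_{ij}(\xi,\xi')=[i=j]\log\frac{T_i\xi-T_i\xi'}{\xi-\xi'}+w_{ij}(T_i\xi-T_j\xi')+\frac{h_{ij}}2(\xi-\xi')^2-T_i\xi\cdot T_j\xi'+\xi\xi'.$$

With $\zeta_s=T_{i_s}\xi_s$, we have the identity

$$\Delta(\zeta)^2\exp\Big(\sum_{s,s'}w(\zeta_s-\zeta_{s'})-\Big(\sum_s\zeta_s\Big)^2\Big)\prod_sd\zeta_s=\mathcal G(\xi)\,e^{G(\hat\mu,\hat\mu)}\prod_sd\xi_s .\tag{4.2}$$

Indeed, the diagonal values of the logarithm supply the Jacobian.

**Lemma 4.2.** *For large $m$, there are maps $T_i=\mathrm{id}+O_R(\varepsilon)$, holomorphic for $|\xi|<4R$, with the following properties.*

1. *The function $G(\mu^d,\cdot)$ is constant on each species, and $G=O_R(\varepsilon)$ for $|\xi|,|\xi'|<2R$.*
2. *We have $\overline{G(-\bar\xi,-\bar\xi')}=G(\xi,\xi')$. The number $\kappa(\delta)=N^{-2}G(\mu^d,\mu^d)$ is real and depends analytically on $\delta$.*

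*Proof.* Write $T_i=\mathrm{id}+\tau_i$, with $\tau_i$ in the Banach space $\mathcal H$ of bounded holomorphic functions on $|\xi|<4R$. Let $\sigma_i$ be the semicircle probability law of radius $r_i=\sqrt{2\delta_i/g_i}$. We must solve

$$\sum_j\delta_j\int G_{ij}(\xi,\xi')\,d\sigma_j(\xi')=0\quad\text{in }\mathcal H/\mathbb C\qquad(i\in I).$$

The left side is analytic in $(\varepsilon,\delta,\tau)$, because the supports of the $\sigma_j$ lie well inside the disc. It vanishes at $\varepsilon=0$, $\tau=0$. Its derivative in $\tau$ there is

$$\Xi_i\tau_i+\xi\sum_j(h_{ij}-1)\delta_j\int\tau_j\,d\sigma_j,\qquad \Xi_if=\delta_i\int\frac{f(\xi)-f(\xi')}{\xi-\xi'}\,d\sigma_i(\xi')-g_i\xi f(\xi).$$

Let us invert this derivative. On Chebyshev polynomials, $\Xi_i\mathsf U_{n-1}(\xi/r_i)=-g_ir_i\mathsf T_n(\xi/r_i)$. By polynomial approximation, $\Xi_i\colon\mathcal H\to\mathcal H/\mathbb C$ has the bounded inverse

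$$f\longmapsto-\frac1{g_i}\int_{-r_i}^{r_i}\frac{f(\xi)-f(\xi')}{\xi-\xi'}\,\frac{d\xi'}{\pi\sqrt{r_i^2-\xi'^2}} .$$

The derivative is a finite-rank perturbation of $(\Xi_i)_i$, so it suffices to prove injectivity. Since $\Xi_i1=-g_i\xi$, an element of the kernel consists of constants $a_i$ with $g_ia_i=\sum_j(h_{ij}-1)\delta_ja_j$. Multiplying by $\delta_i\bar a_i$ and summing gives

$$\frac12\sum_{i,j}h_{ij}\delta_i\delta_j|a_i-a_j|^2+\Big|\sum_i\delta_ia_i\Big|^2=0 .$$

Thus $a=0$.

The analytic implicit function theorem now gives a unique small solution $\tau=O_R(\varepsilon)$, uniformly near $\mathcal K$. This proves Claim 1 and the analyticity of $\kappa$. The equation is invariant under $\tau(\xi)\mapsto-\overline{\tau(-\bar\xi)}$. Uniqueness gives the symmetry of $G$, and $\kappa$ is real because the $\sigma_i$ are even. ∎

## 5. The area law for large multiplicity

### 5.1. A pointwise bound

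Fix a term. Regard a string of length $\ell$ as $\ell$ particles. Choose a block with the most strings of length one, and call those strings *free*. Write $s\sim s'$ if an arrow joins the species of $s$ and $s'$; loops count. Put

$$t_s=\varepsilon\zeta_s,\qquad \Pi=\varepsilon^{\sum_id_i^2}\,e^{mN^2\Psi(\delta)} .$$

Let $\mathcal I$ be the integrand of $Z(\mathbf t)/\Pi$ with respect to $\prod d\zeta_s/2\pi$, without the factors $1/|\operatorname{Aut}\mathbf b|$. We allow $\operatorname{Im}\zeta_s=O_R(\varepsilon)$ for free particles. All other positions are real.

For the main term with all $\zeta_s$ bounded, (4.1) cancels the linear parts of the $v_{ij}$. Hence

$$\mathcal I=(1+o(1))\,\Delta(\zeta)^2\exp\sum_{s,s'}w(\zeta_s-\zeta_{s'}).\tag{5.1}$$

For $\xi$ on the circle of length $L/\varepsilon$, put $\omega(\xi)=\min(\xi^2,m)$, using the representative nearest to $0$. If two distinct particles are strings of length one in the same block, put $D_{ss'}=\omega(\operatorname{Re}(\zeta_s-\zeta_{s'}))$. For any other two distinct particles, put $D_{ss'}=m$. Then $\sqrt D$ is a pseudometric.

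**Lemma 5.1.** *The following bounds hold for large $m$.*

1. *Let $P$ be a set of $N-n$ free particles with $|\zeta_s|\le2R$. Then*
$$|\mathcal I|\le2m^n\,\Big|\Delta(\zeta_P)^2\exp\sum_{s,s'\in P}w(\zeta_s-\zeta_{s'})\Big|\prod_{\{s,s'\}\not\subset P}C(1+D_{ss'})\,e^{-cD_{ss'}[s\sim s']},$$
*where the product is over pairs of distinct particles.*
2. *We have $|\mathcal I|\le\exp\big(CN^2-c\sum_{s,s'}D_{ss'}\big)$.*

*Proof of Claim 1.* Use Claim 3 of Proposition 2.4. Distribute $\Pi$ by assigning $\varepsilon^{[i=j]}e^{mv_{ij}(0)}$ to each ordered pair of particles of species $i,j$, including the diagonal pairs. The integration measure supplies the diagonal factors $\varepsilon$, except for at most $n$ of them.

First, suppose that all positions are real. Since $\rho_a<\frac12$, we have

$$\operatorname{Re}v_{ij}(t)-v_{ij}(0)\le-c\min(t^2,1)$$

for adjacent $i,j$. Also $\xi^2/(1+\varepsilon^2\xi^2)\le\omega(\xi)$. This treats two strings of length one in the same block.

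For the other pairs, use $|\gamma^y|\le1$ and $|\phi^y(t)|\le\phi^0(0)$. Two strings in one block have $\min(\ell,\ell')$ factors $\phi$ in each direction, against $\ell\ell'$ pairs of particles. We have $\min(\ell,\ell')\le\ell\ell'/2$ unless $\ell=\ell'=1$. A single string has $\ell$ factors against $\ell^2$ ordered pairs. Strings in different blocks have no factors. Each such adjacent pair therefore gains $e^{-cm}$, and loses at most $\varepsilon^{-2}=m$.

Second, let us allow the imaginary parts. By (4.1), we may multiply the integrand by

$$\exp\Big(-\varepsilon^{-1}\sum_{s,s'}v'(0)\,\mathbf i\operatorname{Im}(\zeta_s-\zeta_{s'})\Big)=1 .$$

For two free particles, the modulus of the pair factor is then given exactly by $\Delta$ and $w$. Since $|w'|\le C(1+\sqrt\omega)$, the imaginary parts change $\operatorname{Re}w$ by $O_R(\varepsilon)(1+\sqrt{D_{ss'}})$. For a free and a non-free particle, the pair factor changes by $e^{O_R(1)}$ if they are adjacent, and the factor $\gamma$ stays bounded. For large $m$, these changes are absorbed by altering $c$ and $C$.

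*Proof of Claim 2.* Take $P=\emptyset$. Any two species are joined by a path of bounded length, and each species has at least $cN$ particles. Averaging the triangle inequality over such paths gives $\sum_{s\sim s'}D_{ss'}\ge c\sum_{s,s'}D_{ss'}$. This absorbs the factors $1+D_{ss'}$ at a cost $e^{CN^2}$. ∎

### 5.2. Proof of Theorem 1.1

Call a contribution *negligible* if it is at most $\Pi\mathcal Z(d)e^{-N^2}$. We have $\mathcal Z(d)\ge e^{-CN^2}$. The number of terms and the volumes of their domains are $e^{O(N\log N)}$.

Call a configuration *tame* if $\sum_sD_{s_0s}\le C_1N$ for some particle $s_0$. By Lemma 5.1, we can fix $C_1$ so that the other configurations are negligible, even after multiplication by $e^{2N^2}$. Assume that $\eta\le\frac1{24}$, $64C_1/R^2\le\eta$, and $m\ge R^2$. In a tame configuration, $s_0$ is free. Moreover, all but $\eta N$ particles are free and have real part within $R/8$ of $a_0=\operatorname{Re}\zeta_{s_0}$.

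**Let us fix the centre of the cluster.** Let $\psi$ be the odd function on the circle that equals $\xi$ on $[0,R]$, equals $2R-\xi$ on $[R,2R]$, and vanishes beyond $2R$. Let $\vartheta$ be the indicator that at least $(1-\eta)N$ free particles lie in $[-R,R]$. Put

$$\Sigma=\sum_{s\text{ free}}\psi(\zeta_s),\qquad f=\pi^{-1/2}\,\vartheta\,e^{-\Sigma^2}\sum_{s\text{ free}}\psi'(\zeta_s).$$

Consider a tame configuration. If $|a_0|\le R/2$, then $\vartheta=1$. If $|a_0|\ge R/2$ and $\vartheta=1$, then at least $(1-2\eta)N$ particles contribute at least $3R/8$ to $\Sigma$, with the sign of $a_0$. Hence

$$|\operatorname{Re}\Sigma|\ge RN/4,\quad\text{with the sign of }a_0.\tag{5.2}$$

Now translate the chosen block by $-a$ and integrate $f$ over $a$. On $|a-a_0|\le R/2$, the substitution $a\mapsto\Sigma$ gives a Gaussian integral with endpoints beyond $\pm RN/4$. Elsewhere, (5.2) applies. The result is $1+O(e^{-R^2N^2/17})$.

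For large $R$, translation invariance therefore allows us to replace $\int\mathcal I$ by $(L/\varepsilon)\int\mathcal If$, with a negligible error.

**Let us deform the contour.** Split the domain according to which free variables lie in $[-R,R]$. On each piece, $\mathcal If$ is holomorphic in those variables, since the poles are at distance at least $c/\varepsilon$. For species $i$, replace $[-R,R]$ by the curve $T_i([-R,R])$, joined to $\pm R$ by two short segments.

Call the particles on the curves $T_i([-R,R])$ the *core*, and call the other $n$ particles *defects*. Inequality (5.2) still holds on the new contour, and $|\operatorname{Im}\Sigma|\le N$. If $n>\eta N$, the configuration is not tame, or else $|a_0|>R/2$. These configurations are negligible.

**Let us bound the contribution of $1\le n\le\eta N$.** Let $e$ be the dimension vector of the core, and write $\zeta_s=T\xi_s$ on it. Put $D_s=\omega(\operatorname{Re}\zeta_s)$ for free particles and $D_s=m$ otherwise. Then $D_s\ge(R-1)^2$ for defects, and $D_s\le2\xi_s^2+2$ on the core. We always have $D_{ss'}\le2D_s+2D_{s'}$. For $s'$ in the core, we also have $D_{ss'}\ge\frac12D_s-D_{s'}$.

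Each defect is adjacent to at least $cN$ core particles. Take $P$ to be the core in Lemma 5.1. The last product there is at most

$$\exp\Big(\sum_{\rm defects}\big(-cND_s+CN\log(2+D_s)\big)+Cn\sum_{\rm core}D_s\Big)\le\exp\Big(-cR^2Nn+Cn\sum_{\rm core}\xi_s^2\Big)$$

for large $R$.

The defects contribute at most $2Rn$ to $|\Sigma|$ and at most $n$ to $|\operatorname{Im}\Sigma|$. Omitting them from $|e^{-\Sigma^2}|$ costs at most $\exp(n^2+4Rn\sum_{\rm core}(|\xi_s|+1))$. The inequality between arithmetic and geometric means absorbs this into the preceding bound, with new constants $c$ and $C$ independent of $R$.

Now apply (4.2) to the core. We have $\|\mu^e-\mu^d\|\le Cn$ in total variation. By Lemma 4.2,

$$G(\hat\mu,\hat\mu)=N^2\kappa+G(\nu,\nu)+O_R(\varepsilon Nn).$$

Claim 1 of Lemma 4.1 gives $\mathcal Z(e)\le e^{CNn}\mathcal Z(d)$. For small $\eta$, its Claims 2 and 3 and the Cauchy–Schwarz inequality give

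$$\mathbb E_e\Big[\mathbf 1_R\exp\Big(|G(\nu,\nu)|+Cn\sum_s\xi_s^2\Big)\Big]\le2e^{CNn}.$$

The choices of the term and of $e$, the volumes for the defects, and the remaining prefactors cost $N^{Cn}$. The total contribution with $n$ defects is thus at most

$$\Pi\,\mathcal Z(d)\,e^{N^2\kappa}\,N^{Cn}e^{(C-cR^2)Nn}.$$

For large $R$, the sum over $n\ge1$ is $o(\Pi\mathcal Z(d)e^{N^2\kappa})$.

**Let us compute the contribution of $n=0$.** It occurs only in the main term, and there $\sum\psi'=N$. Lemma 4.2 gives $G(\hat\mu,\hat\mu)=N^2\kappa+G(\nu,\nu)$. Put

$$\Theta=\mathbb E_d\big[\mathbf 1_Re^{G(\nu,\nu)}\big].$$

This number is real, by Claim 2 of Lemma 4.2 and the substitution $\xi\mapsto-\xi$. By Lemma 4.1, we have $|\Theta-1|\le\frac12$ for large $m$ and $N$. Since $|\kappa|\le\frac12$, the negligible contributions are indeed of lower order. Equations (4.2) and (5.1), with $\hbar L=2\pi$, give

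$$J(\hbar)=(1+o(1))\,2\sqrt{\pi m}\;N\,\Pi\,\mathcal Z(d)\,e^{N^2\kappa}\,\Theta .$$

Apart from the error, the right side depends on neither $\hbar$ nor $\theta$. By Lemma 3.1, the same formula holds for $\Omega_m^\theta(d)$. This proves Claim 2 of the theorem.

Claim 1 of Lemma 4.1 gives Claims 1 and 3 of the theorem, with

$$F_m(\delta)=m\Psi(\delta)-\sum_i\delta_i^2\Big(\frac12\log\frac{2mg_i}{\delta_i}+\frac34\Big)+\kappa(\delta).$$

This function is positive for large $m$. ∎

## 6. The variational formula and the threshold

In this section, $Q$ is any quiver with all $\rho_a\le\frac12$. The average of $V_{ij}$ under a shift by a Cauchy variable of scale $y$ is

$$V^y_{ij}(t)=\frac12\sum_{a:i\to j}\log\frac{(1-\rho_a+y)^2+t^2}{(\rho_a+y)^2+t^2}-\frac{[i=j]}2\log\frac{(1+y)^2+t^2}{y^2+t^2}.$$

For $0<y\le1$, we have

$$V^y\ge V-Cy,\qquad V^y(0)\ge-C\log(2/y).\tag{6.1}$$

### 6.1. The entropy function

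**Lemma 6.1.** *The following statements hold.*

1. *The function $S$ is nonnegative, homogeneous of degree two, and superadditive. For $\delta'\le\delta$, we have $0\le S(\delta)-S(\delta')\le C|\delta|\,|\delta-\delta'|$.*
2. *We have $S=0$ if and only if $\beta\le1$.*
3. *Claim 3 of Theorem 1.2 holds.*

*Proof of Claim 1.* Homogeneity is clear. The kernel $V$ is integrable and tends to zero at infinity. Spreading a density out gives $S\ge0$, and placing two densities far apart gives superadditivity. For the upper bound, multiply $\mu_i$ by $\delta'_i/\delta_i$ and use that $V$ is bounded above.

*Proof of Claim 2.* For $x>0$, the Fourier transform of $\frac12(V_{ij}+V_{ji})$ at $\pm x$ is

$$\frac{2\pi e^{-x/2}}x\Big(\frac12\Big(\sum_{a:i\to j}+\sum_{a:j\to i}\Big)\sinh\frac{(1-2\rho_a)x}2-[i=j]\sinh\frac x2\Big).$$

The matrix of arrow terms is nonnegative and is entrywise at most $B\sinh(x/2)$. If $\beta\le1$, the Fourier transform is negative semidefinite, so $\mathcal E\le0$.

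If $\beta>1$, let $\delta$ be a Perron vector of $B$, and take uniform densities on $[0,l]$. Then $l\,\mathcal E\to\pi\,\delta^{\mathsf T}(B-1)\delta>0$ as $l\to\infty$.

*Proof of Claim 3.* Let $\beta>1$, and let $\delta$ maximize $S$ on the simplex. Then $S(\delta')\le S(\delta)|\delta'|^2$ for every $\delta'$. Hence $\delta$ is bound, with $c=2S(\delta)$.

Now let $B$ be irreducible with all $B_{ii}>1$, and let $\delta=\delta'+\delta''$ have positive entries. Call $i$ *heavy* for $\delta'$ if $\delta'_i\ge\frac12|\delta'|\min_j\delta_j$, and similarly for $\delta''$. Every vertex is heavy for one of the two vectors, and each vector has a heavy vertex. Thus there are $i$ heavy for $\delta'$ and $j$ heavy for $\delta''$ with $B_{ij}>0$.

Let $\mu'$ be nearly optimal for $\delta'$. We claim that $\mu'_i$ has mass at least $c|\delta'|$ on some unit interval. Otherwise, since $V\le C/(1+t^2)$, the part of $\mathcal E(\mu')$ involving species $i$ is less than $\frac12S(\delta_i'\alpha_i)$. We have $S(\alpha_i)>0$ by Claim 2, and different species interact nonnegatively. Replacing $\mu_i'$ by a nearly optimal density for $\delta'_i\alpha_i$ would raise the energy by a fixed multiple of $|\delta'|^2$, a contradiction. The same holds for $\mu''_j$, when $\mu''$ is nearly optimal for $\delta''$.

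Translate so that the two intervals coincide. Then shift $\mu''$ by a Cauchy variable of large fixed scale $y$. All the kernels $V^y$ are nonnegative, because

$$V^y_{kk}(t)=\frac y{y^2+t^2}\big(B_{kk}-1+O(1/y)\big).$$

Also $V^y_{ij}+V^y_{ji}\ge c$ on $[-1,1]$. The mean interaction of $\mu'$ and $\mu''$ is therefore at least $c|\delta'||\delta''|$. ∎

### 6.2. Columns

For particles on the circle of length $L$, with dimension vector $e$, put

$$E=\sum_{s\ne s'}V_{i_si_{s'}}(t_s-t_{s'}),\qquad Z^+(e)=\frac1{e!}\int\exp(E)\prod_s\frac{\phi^0_{i_si_s}(0)\,dt_s}{2\pi}.$$

Here differences are taken in $[-L/2,L/2]$. If $Q$ is symmetric, the factors of $(s,s')$ and $(s',s)$ in the main term are complex conjugates. The main term is then $(1+o(1))Z^+(d)$.

The $k$-th *column* of a block is the dimension vector that counts, by species, its strings of length at least $k$. The columns of all blocks in a term sum to $d$.

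**Lemma 6.2.** *The following bounds hold.*

1. *If $|e|\le N$, every configuration satisfies $E\le S(e)+C|e|\log N$.*
2. *Let $e$ be the first column of a block in a term $\mathbf t$, and put $n=N-|e|$. Summing over the other columns $e'$ of $\mathbf t$, we have*
$$|Z(\mathbf t)|\le2N^{Cn}Z^+(e)\exp\sum_{e'}S(e').$$

*Proof of Claim 1.* Cut the circle at a gap of length at least $L/N$ and unroll it. Since $V=O(t^{-2})$ at infinity, this changes $E$ by $o(1)$. Replace each particle by a Cauchy density of scale $1/N$. By (6.1), the energy of the resulting densities is at least $E-C|e|\log N$. By truncation, it is at most $S(e)$.

*Proof of Claim 2.* We have the Fourier series

$$\log|\operatorname{sh}(x+\mathbf it)|=\frac{\hbar x}2-\log\hbar-\sum_{j\ge1}\frac{e^{-j\hbar x}}j\cos j\hbar t .$$

Hence $\log|K^y|$ is the average of $\log|K^0|$ under a Cauchy shift of scale $y$.

Fix a block and an index $k$ in Definition 2.3. Shift each string of length $\ell_s\ge k$ by an independent Cauchy variable of scale $(\ell_s-k)/2$. The difference of two shifts has scale $(\ell_s+\ell_{s'})/2-k$. By Jensen's inequality, the product over $s\ne s'$ of the $k$-th factors has modulus at most the mean of $\exp(E)$ over the shifted $k$-th column. The total error from Claim 3 of Proposition 2.4 is a factor $1+o(1)$.

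Apply Claim 1 to all columns except $e$. For the column $e$, integrate over the positions; the shifts preserve Lebesgue measure. The diagonal factors, the symmetry factors and the volumes of the other blocks cost $N^{Cn}$. ∎

**Lemma 6.3.** *Let $Q$ be symmetric, and let $\delta$ be bound with positive entries. There are $\eta,c>0$ such that the following hold for $|e/N-\delta|\le\eta$, $|e|\le N$, and large $N$.*

1. *We have $\log Z^+(e)=S(e)+o(N^2)$.*
2. *We have $Z^+(e+\alpha_i)\ge\exp(cN)\,Z^+(e)$ for every $i$.*
3. *The value of $\hbar Z^+(e)$ is at most $2N$ times its value at $\hbar=N^{-20}$.*

*Proof of Claim 1.* Lemma 6.2 gives the upper bound. For the lower bound, pass to a subsequence on which $e/N$ converges. Fix nearly optimal densities for the limit, and apply Jensen's inequality with independent positions drawn from them.

*Proof of Claim 2.* Let $\mathbb E$ denote expectation for the density proportional to $\exp(E)$. Jensen's inequality and Claim 1 give $\mathbb EE\ge S(e)-o(N^2)$. Let $E_{ij}$ be the part of $E$ from species $i$ and $j$, in this order, and put $E_i=\sum_jE_{ij}$. Each $E_{jk}$ is at most $CN^2$. Hence $\mathbb EE_{ii}\ge-CN^2$.

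Delete each particle of species $i$ independently with probability $x$. The mean remaining energy is $E-2xE_i+x^2E_{ii}$. By Lemmas 6.1 and 6.2, it is at most $S(e-xe_i\alpha_i)+o(N^2)$. Since $\delta$ is bound,

$$2x\,\mathbb EE_i\ge\big(cx-Cx^2-C\eta-o(1)\big)N^2 .$$

Choosing first $x$ and then $\eta$ small gives $\mathbb EE_i\ge cN^2$.

Let us insert a new particle of species $i$. Place it at a uniformly chosen particle of that species, shifted by a Cauchy variable of scale $1/N$. Its position has density at most $N$. Jensen's inequality and (6.1) give

$$\log\frac{Z^+(e+\alpha_i)}{Z^+(e)}\ge\frac2{e_i}\,\mathbb EE_i-C\log N\ge cN .$$

*Proof of Claim 3.* Let $\mathcal J(L)$ be the analogue of $Z^+(e)$ for configurations on the line with minimum $0$ and maximum at most $L(1-1/N)$. It increases with $L$. A configuration on the circle has between $1$ and $N$ gaps of length at least $L/N$. Cutting at these gaps gives

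$$(1-o(1))\,Z^+(e)\le L\,\mathcal J(L)\le(1+o(1))\,N\,Z^+(e).$$

Since $\hbar L=2\pi$, the claim follows. ∎

### 6.3. Proof of Theorem 1.2

*Proof of Claim 1.* By Lemma 6.2 and superadditivity, every term is at most $\exp(S(d)+O(N\log N))$. There are at most $C^N$ terms. Proposition 2.4 and Lemma 3.1 give the bound. Lemma 6.1 gives the remaining assertions.

*Proof of Claim 2.* Pass to the full subquiver on the support of $\delta$. Taking $\delta'=\delta/2$ in the definition of a bound direction shows that $S(\delta)>0$.

Consider a term other than the main term. Let $e$ be a largest column, which we may take to be a first column. Put $n=N-|e|\ge1$.

First, suppose $n\le\eta N/2$. Apply Claim 2 of Lemma 6.3 $n$ times. With Lemma 6.2, this gives

$$|Z(\mathbf t)|\le N^{Cn}\exp(-cNn+Cn^2)\,Z^+(d).$$

The block of $e$ has at least $N-2n$ strings of length one, so there are at most $C^n$ such terms. After decreasing $\eta$, their sum is at most $\exp(-cN)Z^+(d)$.

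Second, suppose $n>\eta N/2$. The columns can be divided into two groups, each of total size at least $\eta N/2$. Since $\delta$ is bound and $S$ is superadditive and Lipschitz, the sum of $S$ over all columns is at most $S(d)-cN^2$. By Lemma 6.2 and Claim 1 of Lemma 6.3, these terms sum to at most $\exp(-cN^2)Z^+(d)$.

Thus $|J(\hbar)|=(1+o(1))\hbar Z^+(d)$ for the stable moduli space. For the Hilbert scheme, there is a further factor $N$. By Claim 3 of Lemma 6.3, the supremum in Lemma 3.1 is at most $3N|J(N^{-20})|$. Hence $J(0)=(1+o(1))J(N^{-20})$. Claim 1 of Lemma 6.3 now gives the limit $S(\delta)$.

Claim 3 was proved in Lemma 6.1. ∎

## 7. Conjectural threshold for the triangle

For the oriented triangle with $m$ arrows on each side and weights $\frac13$, we have $\beta=m/3$. Theorem 1.2 excludes the area law for $m\le3$, where $m=3$ is the quiver of local $\mathbb P^2$. Theorem 1.1 proves the area law for all large $m$, but we have not made the bound on $m$ explicit. The intermediate values remain open.

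**Conjecture 7.1.** *Let $m\ge4$. As $N\to\infty$ and $d/N\to(\frac13,\frac13,\frac13)$ with $\theta$ generic, $N^{-2}\log\Omega_m^\theta(d)$ converges to a positive limit.*
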